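\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Walls and tangles of Brouwer mapping classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bavard. The walls of a Brouwer mapping class cut the plane into irreducible areas, maximal translation areas and areas without orbits. Relative to four orbits, the diagram with walls and the tangle determine the class up to conjugacy. We obtain the first theorem by looking at how one reducing line crosses a maximal reducing set. For the second, we build the conjugacy directly, without braid groups.
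\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Brouwer mapping classes}
A \emph{Brouwer homeomorphism} is an orientation preserving homeomorphism $h$ of the plane with no fixed point. Its orbits are infinite, closed and discrete. If $\Or$ is the union of $r$ orbits, the isotopy class of $h$ relative to $\Or$ is a \emph{Brouwer mapping class}, written $[h;\Or]$. Two classes $[h;\Or]$ and $[h';\Or']$ are \emph{conjugate} when some orientation preserving homeomorphism sends $\Or$ onto $\Or'$ and transports the first class to the second.

\subsection*{Earlier classifications}
Handel \cite{Han} began the study of these classes and classified them for $r\leq 2$. Le Roux \cite{LR} treated $r=3$. In these cases there are finitely many conjugacy classes, and all come from flows. Schuback \cite{Sch} has recently recovered Handel's classification from Le Calvez's foliations by Brouwer lines.

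For $r\geq 4$ there are infinitely many conjugacy classes. Bavard \cite{Bav} found a canonical decomposition for every $r$ and a complete invariant for $r=4$. We know of no proofs of these two theorems other than hers, and our purpose is to give simpler ones.

\subsection*{Walls}
A \emph{reducing line} separates the orbits into two groups and is isotopic to its image. A \emph{wall} is a reducing line that can be isotoped off every other one.

\begin{theorem*}[\textbf{\ref{thm:walls}}, Bavard]
Each component of the complement of the walls is of exactly one of three kinds: an irreducible area, a maximal translation area, or an area disjoint from $\Or$.
\end{theorem*}

The original proof compares reducing lines two at a time and builds the maximal translation areas. It then shows that finitely many reducing lines remain, and studies a neighborhood of their union. We instead cut the plane along a maximal family of disjoint reducing lines. When one more reducing line crosses this family, $h$ either fixes all the crossing points or shifts them. Each case identifies the pieces that are crossed (Lemma~\ref{lem:cross}).

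\subsection*{A total invariant for four orbits}
The \emph{diagram with walls} records the cyclic order at infinity of the orbits and the walls. The \emph{tangle} is a curve in a cylinder with two marked points, taken up to a Dehn twist.

\begin{theorem*}[\textbf{\ref{thm:four}}, Bavard]
For $r=4$, the diagram with walls and the tangle together form a complete conjugacy invariant.
\end{theorem*}

The original proof reduces to flows by composing each class with a \emph{deflector}, a product of half twists produced by a computation in the braid group. We observe that equal tangles already give a conjugacy relative to two of the orbits, and that this map can be isotoped to fit the other two. We do not revisit the list of invariants that occur, for which see \cite[Section 7]{Bav}.

\subsection*{Sources}
Besides standard surface topology, we use three results of Handel, gathered in Theorem~\ref{thm:handel}. They are also used in \cite{Bav}, and they are our only contact with Handel's theory of fitted families. No result proved in \cite{Bav} is assumed.

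The definitions and the two theorems are Bavard's, and so are two ideas in the proofs. The quotient cylinder of Section~\ref{sec:adj} comes from \cite[Section 3.3]{Bav}. Proposition~\ref{prop:irr} condenses and sharpens the argument of \cite[Section 5.2]{Bav}. Comparing a canonical reducing system with maximal ones is a classical idea, and walls are analogous to the essential reduction classes of \cite{BLM} and the canonical annuli of \cite{NS}.

Section~\ref{sec:tools} collects the tools, Section~\ref{sec:results} gives the precise statements, and the other sections prove them.

\section{Tools from homotopy Brouwer theory}\label{sec:tools}

Let $[h;\Or]$ be a Brouwer mapping class with orbits $\Or_1,\dots,\Or_r$, and let $\tau(x,y)=(x+1,y)$. All homeomorphisms preserve the orientation. Isotopies are relative to $\Or$ unless another set is named. We often replace $h$ by another representative of its class, which may have fixed points.

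\subsection{Geodesics and straightening}
The points of $\Or$ are \emph{marked}, and a region is \emph{unmarked} if its interior contains none of them. An \emph{arc} joins two distinct marked points and contains no other. Arcs that meet only at endpoints count as disjoint. \emph{Lines}, \emph{rays} and \emph{half-planes} are properly embedded copies of $\R$, $[0,\infty)$ and $\R\times[0,\infty)$.

Fix a complete hyperbolic metric of the first kind on $\R^2-\Or$. We use the following standard facts \cite{Han,LR,Mat}. Let $\gamma$ be an arc, or a line in $\R^2-\Or$ with infinitely many marked points on each side. Then $\gamma$ is isotopic to a unique geodesic $\gamma_\#$. Two such curves are \emph{homotopically disjoint} if they have disjoint representatives, and then their geodesics are disjoint or equal. Two distinct geodesics bound no unmarked bigon, no unmarked strip, and no unmarked \emph{quadrant}, that is, half-plane bounded by two rays starting at a crossing point.

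\begin{lemma}[Straightening principle; {\cite[Lemma 3.5]{Han}, \cite[Lemmas 1.4, 3.2]{LR}}]\label{lem:straight}\
\begin{enumerate}
\item A locally finite family of pairwise disjoint, pairwise non isotopic curves as above is carried onto the corresponding geodesics by an isotopy of the plane.
\item Let $\F_1$ and $\F_2$ be locally finite families, each made of pairwise disjoint geodesics. Every homeomorphism $g$ preserving $\Or$ is isotopic to one that sends each $\gamma\in\F_1\cup\F_2$ onto $g(\gamma)_\#$.
\end{enumerate}
\end{lemma}

We also use the Schoenflies theorem and the \emph{Alexander trick} \cite[Lemma 1.8]{LR}: two homeomorphisms that agree on a finite union of disjoint lines are isotopic relative to this union.

\subsection{Three elementary lemmas}

\begin{lemma}[Alexander method]\label{lem:alex}
Let $\Lambda$ be a finite union of disjoint lines that contains $\Or$ and is cut by $\Or$ into arcs. A homeomorphism that fixes each marked point and the isotopy class of each of these arcs is isotopic to the identity.
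\end{lemma}

\begin{proof}
By Lemma~\ref{lem:straight} we may assume that it preserves each arc, and then that it is the identity on $\Lambda$. Apply the Alexander trick.
\end{proof}

\begin{lemma}[Forgetting marked points]\label{lem:forget}
Let $X\subset\Or$ be a union of orbits, and let $V$ be an open set homeomorphic to the plane, with $V\cap\Or\subset X$. Let $\sigma\subset V$ be an arc, and let $\gamma\subset V$ be an arc or a line avoiding $\Or$. If $\sigma$ and $\gamma$ are isotopic (respectively homotopically disjoint) relative to $X$, then they are so relative to $\Or$.
\end{lemma}

\begin{proof}
Make the curves transverse, with finitely many crossings. By the bigon criterion \cite[Section 1.2]{FM}, the isotopy relative to $X$ can be performed by pushing $\sigma$ across finitely many bigons with no point of $X$ inside. Their vertices may be endpoints of $\sigma$. Each bigon lies in $V$ because its boundary does, so it is unmarked.
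\end{proof}

Let $R$ be a union of finitely many disjoint rays, at least two. Take a large closed disk $K$ that meets each ray in an initial segment. It defines a cyclic order on the rays, and we call the components of $\R^2-(K\cup R)$ the \emph{gaps} of $R$. A ray or half-plane disjoint from $R$ lies, outside a compact set, in a single gap.

\begin{lemma}[Moving half-planes]\label{lem:move}
Let $X$ be a closed discrete set with $X-R$ finite. Let $(H_j)$ and $(H'_j)$ be two finite families of pairwise disjoint half-planes avoiding $X\cup R$, with $H_j$ and $H'_j$ in the same gap for each $j$. Then an isotopy relative to $X\cup R$ carries $\bigcup H_j$ onto $\bigcup H'_j$.
\end{lemma}

\begin{proof}
Choose $K$ containing $X-R$. Push each family off $K$ by an isotopy supported near that family. The closure of each gap is a half-plane with no point of $X$ inside. Apply the Schoenflies theorem and the Alexander trick in each of them.
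\end{proof}

\subsection{Nice families and reducing lines}
A \emph{homotopy translation arc} is an arc $\alpha$ from a marked point $x$ to $h(x)$ whose iterates are pairwise homotopically disjoint. It is \emph{forward proper} if the geodesics $h^n(\alpha)_\#$, $n\geq0$, form a locally finite family. Their union is then a ray, the \emph{forward half streamline} of $\alpha$. The backward notions use $n\leq 0$. If $\alpha$ is proper in both directions, the union over all $n$ is a line, oriented by $\alpha$, which we call a \emph{streamline}.

A \emph{nice family} $(\alpha_i^\pm)$ consists, for each orbit $\Or_i$, of a backward proper arc $\alpha_i^-$ and a forward proper arc $\alpha_i^+$ with the same endpoints in $\Or_i$. The $r$ backward half streamlines must be pairwise disjoint, and so must the $r$ forward ones.

The arcs $h^n(\alpha_i^+)$ and $h^{-m}(\alpha_j^-)$ are homotopically disjoint when $n+m$ is large, by properness. So the $2r$ half streamlines become pairwise disjoint once shortened. We call them the backward and forward \emph{ends} of the orbits; they are cyclically ordered. If $X\subset \Or$ is a union of orbits, the arcs with endpoints in $X$ form a nice family for the Brouwer mapping class $[h;X]$, with the induced cyclic order (Lemma~\ref{lem:straight}).

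A \emph{reducing line} is a line $\Delta\subset\R^2-\Or$, with marked points on both sides, such that $h(\Delta)$ and $\Delta$ are isotopic as oriented lines. The marked points on each side then form a union of orbits.

\begin{theorem}[Handel]\label{thm:handel}
Let $[h;\Or]$ be a Brouwer mapping class relative to $r$ orbits.
\begin{enumerate}
\item[(H1)] There exists a nice family.
\item[(H2)] If $r\geq2$, then for every nice family some reducing line is disjoint from all its backward half streamlines.
\item[(H3)] If $r=1$, homotopy translation arcs with the same endpoints are isotopic.
\end{enumerate}
\end{theorem}

For (H1) and (H2), see \cite{Han}, in particular Theorem 2.7, and \cite[Propositions 3.1 and 3.3]{LR}. We quote them in the form recalled in \cite[Section 1]{Bav}. Statement (H3) is \cite[Corollary 6.3]{Han}.

\section{Description of the results}\label{sec:results}

\subsection{Adjacency and adapted nice families (Section \ref{sec:adj})}
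A \emph{block} is a maximal set of consecutive ends of the same type, backward or forward. Orbits are \emph{forward adjacent} if their forward ends lie in one block, and \emph{backward adjacent} if their backward ends do.

A \emph{reducing set} is a family of pairwise disjoint, pairwise non isotopic reducing lines. By Lemma~\ref{lem:straight} we always take them geodesic. Two disjoint lines that split $\Or$ in the same way bound an unmarked strip, so they are isotopic. Hence every reducing set is finite and is contained in a maximal one.

A \emph{stable area} $Z$ is a component of the complement of a reducing set. The complement of $Z$ is a union of disjoint half-planes, one \emph{behind} each boundary line, and each of them contains an orbit. A nice family is \emph{adapted} to a reducing set if its arcs are homotopically disjoint from the lines of this set. Its half streamlines then avoid these lines.

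\begin{prop}\label{prop:nice}
Let $\Rc$ be a reducing set.
\begin{enumerate}
\item The blocks and their cyclic order do not depend on the nice family.
\item Some nice family is adapted to $\Rc$.
\item For an adapted family, consider the cyclic order on the ends of the orbits together with the ends of the lines of $\Rc$. Changing the adapted family only permutes consecutive ends of orbits of the same type.
\end{enumerate}
\end{prop}

\subsection{Irreducible areas (Section \ref{sec:irr})}

\begin{definition}
A stable area is \emph{irreducible} if it contains at least two orbits and every reducing line inside it is isotopic to one of its boundary lines. It is a \emph{translation area} if it meets $\Or$ and its orbits are all backward adjacent and all forward adjacent.
\end{definition}

\begin{prop}\label{prop:irr}
Let $Z$ be an irreducible area. Take a nice family adapted to $\partial Z$, and consider the gaps between the ends of the orbits of $Z$. Among the half-planes behind the boundary lines of $Z$, one lies in a gap between two forward ends, and one lies in a gap between two backward ends. In particular, $Z$ is not a translation area.
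\end{prop}

\subsection{Walls (Section \ref{sec:walls})}

\begin{definition}
A \emph{wall} is an isotopy class of reducing lines that is homotopically disjoint from every reducing line. A translation area is \emph{maximal} if no translation area containing it has more orbits.
\end{definition}

\begin{rem}
In \cite{Bav}, maximality is expressed by inclusion up to isotopy. This has to be understood up to adding unmarked areas, as in our definition. For example, take three streamlines of a flow, none separating the other two. Three walls cut them off and bound an unmarked triangle. The triangle together with one of the three half-planes is again a stable area with a single orbit.
\end{rem}

\begin{theorem}\label{thm:walls}
Let $\W$ be a reducing set with one line for each wall of $[h;\Or]$. Every component $Z$ of $\R^2-\W$ satisfies exactly one of the following:
\begin{itemize}
\item it is an irreducible area;
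\item it is a maximal translation area;
\item it is disjoint from $\Or$.
\end{itemize}
\end{theorem}

\subsection{Four orbits (Section \ref{sec:four})}
Take a nice family adapted to $\W$. Place the ends of the orbits and of the walls on the boundary of a disk, in their cyclic order. Draw a chord for each wall, and an arrow from the backward end to the forward end of each orbit. The \emph{diagram with walls} is this picture, up to renumbering the orbits and up to the permutations of Proposition~\ref{prop:nice}(3). One usually draws the version with fewest crossings. By Proposition~\ref{prop:nice}, it is a conjugacy invariant.

When $r=4$ and there is an irreducible area, the \emph{tangle} is defined in Section~\ref{sec:tangle}. When there is none, the tangle is empty by convention.

\begin{theorem}\label{thm:four}
Let $[h;\Or]$ and $[h';\Or']$ be Brouwer mapping classes relative to four orbits. They are conjugate if and only if their diagrams with walls agree and their tangles agree.
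\end{theorem}

\section{Adjacency areas and adapted nice families}\label{sec:adj}

We show that near infinity everything happens in a few half-planes on which $h$ acts as a translation.

\subsection{Adjacency areas}
Fix a nice family, and let $R$ be the union of its $2r$ disjoint ends. By Lemma~\ref{lem:straight} we may assume that $h$ maps each forward end into itself, and that $h^{-1}$ maps each backward end into itself. Take the disk $K$ so large that the gaps of $R$ are unmarked.

For a forward block, choose half-planes $A_0\supset A_1\supset\cdots$ outside $K$, with disjoint boundaries and empty intersection, such that:
\begin{itemize}
\item $\partial A_n$ crosses each ray of the block once, at an unmarked point, and meets no other ray;
\item $A_{n+1}\cap\Or=h(A_n\cap\Or)$.
\end{itemize}
For large $n$, the line $h(\partial A_n)$ avoids $K$ and crosses the same arcs of $R$ as $\partial A_{n+1}$, once each. These two lines are therefore isotopic, gap by gap. We discard the first terms so that this holds for all $n$.

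Do this for every block, using $h^{-1}$ for the backward ones and keeping the half-planes of different blocks disjoint. Then make all the boundary lines geodesic by Lemma~\ref{lem:straight}. The half-planes $A=A_0$ are the \emph{adjacency areas}. Outside a compact set, their complement is a union of unmarked corridors, each running between a forward area and a backward area.

Given a reducing set $\Rc$, Lemma~\ref{lem:straight} lets us choose $h$ so that it preserves each line of $\Rc$, with $h(A_n)=A_{n+1}$ for forward areas and $h^{-1}(A_n)=A_{n+1}$ for backward areas. We keep this choice for the rest of the section.

\begin{lemma}\label{lem:trap}
Let $A$ be a forward adjacency area, and let $J_n$ be one of the following:
\begin{enumerate}
\item the geodesic $h^n(\beta)_\#$, where $\beta$ is a forward proper arc of an orbit meeting $A$;
\item the segment from $h^n(p)$ to $h^{n+1}(p)$ on a line $\Delta\in\Rc$, where $p\in\Delta\cap A$.
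\end{enumerate}
Then $J_n\subset A$ for all large $n$. The same holds for backward areas, with $h^{-1}$ in place of $h$.
\end{lemma}

\begin{proof}
For large $n$ the endpoints of $J_n$ lie in $A$. The sets $J_n$ leave every compact set. In the first case this is the hypothesis. In the second case $h$ is increasing on $\Delta$ and $h^n(p)\in A_n$, so $h^n(p)$ tends monotonically to an end of $\Delta$.

Let $B$ be a backward area. The compact set $J_0$ misses $B_n$ for large $n$. Since $h^n(B_n)=B$, it follows that $J_n$ misses $B$. So for large $n$, an excursion of $J_n$ outside $A$ would stay in a corridor and return to $\partial A$. It would then bound an unmarked bigon with $\partial A$, which is impossible for geodesics.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nice}}

\noindent\textbf{(1)} By Lemma~\ref{lem:trap}, each end of any other nice family eventually runs in the same adjacency area as the corresponding end of the first family.

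\medskip
\noindent\textbf{(2)} Let $A$ be a forward area. The quotient $A/h$ is an open cylinder, obtained by gluing the two sides of the strip between $\partial A_0$ and $\partial A_1$. By Lemma~\ref{lem:trap}, each point of $\Rc\cap A$ is eventually mapped into a forward invariant ray of $\Rc$ contained in $A$. Hence $\Rc\cap A$ projects onto finitely many disjoint essential circles.

Draw further essential circles, one through each marked point of the cylinder, disjoint from each other and from the previous ones. They lift to disjoint forward invariant rays in $A-\Rc$. The marked points cut these rays into forward proper homotopy translation arcs. Do the same in every area, forward and backward. Replacing the arcs by iterates so that their endpoints match, we get an adapted nice family.

\medskip
\noindent\textbf{(3)} The circles coming from $\Rc$ cross the image of $\partial A$ finitely many times, so $\Rc\cap\partial A$ is finite. Outside a compact set, the lines of $\Rc$ and the boundaries of the adjacency areas therefore form finitely many disjoint rays.

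By Lemma~\ref{lem:trap}, each end of an adapted family eventually avoids these rays, so it lies in one of their gaps. This gap is determined by the marked points on that end, hence does not depend on the family. Ends in the same gap lie in the same adjacency area, so they have the same type. \qed

\section{Irreducible areas}\label{sec:irr}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
Let $X=\Or\cap Z$, let $R\subset Z$ be the union of the ends of the orbits of $X$, and let $H_1,\dots,H_k$ be the half-planes behind the boundary lines. Suppose that no $H_j$ lies between two forward ends. Then each $H_j$ lies in a gap of $R$ bordered by a backward ray.

\medskip
\noindent\textbf{A reducing line for $[h;X]$ inside $Z$.}
By (H2) and Lemma~\ref{lem:straight}, the class $[h;X]$ has a reducing line $\Delta$ disjoint from the backward rays of $R$. In thin neighborhoods of these rays, choose disjoint half-planes $H'_j$ that avoid $\Delta\cup X\cup R$ and lie in the same gaps as the $H_j$. By Lemma~\ref{lem:move}, an isotopy relative to $X\cup R$ carries $\bigcup H'_j$ onto $\bigcup H_j$. Replacing $\Delta$ by its image, we get $\Delta\subset Z$.

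\medskip
\noindent\textbf{This line is reducing for $[h;\Or]$.}
Relative to $X$, the line $\Delta$ is invariant up to isotopy and disjoint from the backward rays. So it is homotopically disjoint from all the arcs $h^n(\alpha_i^-)_\#$ with $n\in\Z$ and $\Or_i\subset X$. By Lemma~\ref{lem:forget}, this remains true relative to $\Or$. The geodesics $D=\Delta_\#$ and $D'=h(\Delta)_\#$ of $\R^2-\Or$ thus lie in $Z$ and avoid all these arcs.

Suppose $D\neq D'$. A bigon between them would contain a point of $X$, and hence the whole backward half streamline starting at this point. That ray is unbounded, so there is no bigon, and $D$ and $D'$ cross at most once.

Each orbit of $\Or$ lies on one side of $\Delta$, so $D$ and $D'$ have the same marked points on their left. One crossing would therefore give an unmarked quadrant, and no crossing would give an unmarked strip. Hence $D=D'$, with the same orientation.

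So $\Delta$ is a reducing line for $[h;\Or]$ inside $Z$. It splits $X$, so it is not isotopic to a boundary line. This contradicts irreducibility. The statement about backward ends follows by considering $h^{-1}$.

\medskip
Finally, take a half-plane $H_j$ between two forward ends of $Z$. These two ends are separated on one side by a backward end in $H_j$, and on the other side by the backward ends of $Z$. They lie in different blocks, so $Z$ is not a translation area.
\end{proof}

\section{Walls}\label{sec:walls}

We cut the plane along a maximal reducing set and decide which of its lines are walls.

\subsection{Tiles}
Fix a maximal reducing set $\M$ and a nice family adapted to it. We call the components of $\R^2-\M$ \emph{tiles}. By maximality, $\M$ contains all the walls, and a reducing line in the closure of a tile is isotopic to a boundary line of that tile. A tile with at least two orbits is therefore irreducible. A tile is \emph{simple} if it contains one orbit and \emph{empty} if it contains none.

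\begin{lemma}\label{lem:simple}
A simple tile contains a unique streamline, generated by the arcs of the nice family. Conversely, a tile that contains a streamline $T$ is simple and has at most one boundary line on each side of $T$.
\end{lemma}

\begin{proof}
In a simple tile, homotopy translation arcs with the same endpoints are isotopic, by (H3) and Lemma~\ref{lem:forget}. In particular $\alpha_i^-$ and $\alpha_i^+$ are isotopic, hence proper in both directions.

Now let a tile $P$ contain a streamline $T$. If there is no marked point on the left of $T$, there is no boundary line there either. Otherwise, pushing $T$ slightly to its left gives a reducing line in $P$, which must be isotopic to a boundary line $L$. The marked points on the left of $T$ are then exactly those behind $L$. So on that side $P$ has no marked point and no other boundary line. The right side is similar.
\end{proof}

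Two disjoint oriented lines are \emph{parallel} if they run in the same direction along the strip between them. Two simple tiles with a common boundary line are \emph{parallel} if their streamlines are. By Lemma~\ref{lem:simple}, the strip between these streamlines is unmarked.

\subsection{Crossing a maximal reducing set}

\begin{lemma}\label{lem:cross}
Let $L\in\M$, and let $P$ and $P'$ be the tiles along $L$.
\begin{enumerate}
\item If $L$ is not a wall, then $P$ and $P'$ are both empty, or they are simple and parallel.
\item If $P$ and $P'$ are simple and parallel, then $L$ is not a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} Let $\Delta$ be a geodesic reducing line that crosses $L$ at a point $p$. Let $\delta$ be the component of $\Delta\cap\overline P$ starting at $p$. By Lemma~\ref{lem:straight}, choose $h$ preserving $\Delta$ and each line of $\M$, with their orientations. Then $h$ is an increasing bijection of the closed discrete subset $\Delta\cap\M$ of $\Delta$. So it fixes all the points of this set or none.

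\medskip
\noindent\emph{First case: $h$ fixes all of them.} Then $h(\delta)=\delta$. If $\delta$ returned to $L$, it would bound an invariant bigon. This bigon would contain a marked point, hence a whole orbit, which is impossible. So $\delta$ is a ray, or it ends on another boundary line $L'$. It cuts $P$ into two invariant parts.

Suppose that one part $Q$ contains a marked point. The boundary line $\ell$ of $Q$ that contains $\delta$ is invariant. The side of $\ell$ away from $Q$ contains the marked points behind $L$ and at least one more. This extra point lies behind $L'$ or, if $\delta$ is a ray, in the quadrant between $\delta$ and $L$.

So $\ell$ is a reducing line in $\overline P$, and neither of its sides contains exactly the marked points behind one boundary line of $P$. This contradicts the maximality of $\M$. Hence $P$ is empty, and so is $P'$ by the same argument.

\medskip
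\noindent\emph{Second case: $h$ fixes none of them.} Then $\Delta\cap\M$ is unbounded in both directions of $\Delta$. So $\delta$ is compact, and its iterates are disjoint and locally finite. On each line of $\M$ met by $\Delta$, the map $h$ shifts the crossing points and so has no fixed point. Orient $L$ from $p$ to $h(p)$. Define a closed disk $B\subset\overline P$ as follows.
\begin{itemize}
\item If $\delta$ ends on $L$, let $B$ be the bigon between $\delta$ and $L$. It contains a marked point. Two of its iterates cannot be nested, since $h$ has no fixed point on $L$, so they are disjoint.
\item If $\delta$ ends on another boundary line $L'$, let $B$ be the rectangle bounded by $\delta$, $L'$, $h(\delta)$ and $L$. Its iterates fill the strip between $L$ and $L'$. Since these lines are not isotopic, $B$ contains a marked point.
\end{itemize}
In both cases the iterates of $B$ have disjoint interiors and locally finite boundaries, so they are locally finite.

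Join a marked point of $B$ to the side $B\cap L$ by a path $\varepsilon$ through the interior of $B$, avoiding the other marked points. Then $L\cup\bigcup_n h^n(\varepsilon)$ is a closed invariant comb. Follow it closely from the tip of each tooth to the tip of the next. This gives a locally finite family of disjoint arcs in $P$, which $h$ shifts up to isotopy. So $P$ contains a streamline parallel to $L$, and likewise $P'$. By Lemma~\ref{lem:simple}, the two tiles are simple and parallel.

\medskip
\noindent\textbf{(2)} Choose coordinates in which the two streamlines are $\R\times\{-1\}$ and $\R\times\{1\}$, both oriented to the right, and the marked points of the strip $|y|\leq3$ are $(n,-1)$ and $(n+\frac12,1)$, $n\in\Z$. By the Alexander trick we may assume that $h=\tau$ on this strip.

The graph of $y=-2\cos 2\pi x$ is then a reducing line. It crosses each arc of both streamlines twice, and the resulting bigon contains a marked point. Its geodesic representative therefore meets both streamlines, so it crosses $L$.
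\end{proof}

\begin{lemma}\label{lem:chain}
Let $Y$ be a translation area with $\partial Y\subset\M$. Any two orbits of $Y$ are joined by a chain of parallel simple tiles.
\end{lemma}

\begin{proof}
The non empty tiles in $Y$ are translation areas, so they are simple by Proposition~\ref{prop:irr}. Let $T$ and $T'$ be the streamlines of two of them. Their backward ends lie in one block, and so do their forward ends. Hence $T$ and $T'$ are parallel, and the strip $S$ between them has only backward ends at one extremity and only forward ends at the other.

A half-plane bounded by a line of $\M$ contains ends of both types, so it cannot be contained in $S$. Thus every line of $\M$ in $S$ separates $T$ from $T'$. Each tile between two such lines has exactly two boundary lines, so it is not empty. It lies in $Y$, so it is simple. Its streamline runs from the backward extremity of $S$ to the forward one, parallel to $T$.
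\end{proof}

\subsection{Proof of Theorem \ref{thm:walls}}
The component $Z$ is a union of tiles glued along lines that are not walls. By Lemma~\ref{lem:cross}(1), either all these tiles are empty, or $Z$ is a single irreducible tile, or $Z$ is a chain of one or more parallel simple tiles.

Consider the last case. Successive streamlines of $Z$ bound unmarked strips, so their backward ends are consecutive, and so are their forward ends. Thus $Z$ is a translation area. Let $Y$ be a translation area containing $Z$, and choose $\M$ to contain $\partial Y$. By Lemma~\ref{lem:chain}, each orbit of $Y$ is joined to an orbit of $Z$ by a chain of parallel simple tiles. By Lemma~\ref{lem:cross}(2), this chain crosses no wall, so the orbit lies in $Z$. Hence $Z$ is maximal.

The three cases exclude each other by Proposition~\ref{prop:irr}. \qed

\section{Classification relative to four orbits}\label{sec:four}

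\subsection{The tangle}\label{sec:tangle}
Suppose that $r=4$ and that there is an irreducible area $Z$. By Proposition~\ref{prop:irr}, $Z$ contains exactly two orbits, whose union we write $X=\Or_1\cup\Or_2$. Its complement consists of two half-planes with one orbit each: $H^-$ lies between the two backward ends of $X$, and $H^+$ lies between the two forward ends.

These three areas are the tiles of a maximal reducing set. By Lemma~\ref{lem:cross}, the walls are $\partial H^-$ and $\partial H^+$, so $Z$ is the only irreducible area. By Lemma~\ref{lem:simple}, each of $H^-$ and $H^+$ contains a streamline.

The class $[h;X]$ has only two blocks, so the whole plane is a translation area for it. By Lemma~\ref{lem:chain} it has two parallel streamlines, and by Lemma~\ref{lem:alex} it is conjugate to $[\tau;\Z\times\{1,2\}]$. Relative to $X$, every homotopy translation arc is therefore proper in both directions.

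Take a nice family for $[h;\Or]$. Relative to $X$, the arcs $\alpha_1^-$ and $\alpha_2^-$ generate disjoint streamlines, which are parallel by Proposition~\ref{prop:nice}(1). Number the orbits so that the second streamline is on the left of the first. Let $x_i$ be the origin of $\alpha_i^\pm$. Let $\phi$ be a homeomorphism that sends the $i$-th streamline onto $\R\times\{i\}$ and $h^n(x_i)$ to $(n,i)$. By Lemma~\ref{lem:alex}, $\phi$ is unique up to isotopy relative to $X$, and it conjugates $[h;X]$ to $[\tau;\Z\times\{1,2\}]$.

Let $\C$ be the cylinder $\R^2/\tau$ with its two marked points. Make the arcs $\phi(\alpha_1^+)$ and $\phi(\alpha_2^+)$ geodesic for a hyperbolic metric lifted from $\C$. All their $\tau$-iterates are then disjoint, so they project to two disjoint essential simple loops, one through each marked point. Let $\gamma$ be the core of the annulus between these loops.

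Each side of $\gamma$ is an annulus with one marked point. So $\gamma$ determines the two loops up to isotopy, and hence their lifts $\phi(\alpha_i^+)$, which start at $(0,i)$.

\begin{definition}
The \emph{tangle} of $[h;\Or]$ is the isotopy class of $\gamma$ in $\C$, up to powers of the Dehn twist $\theta$ about the horizontal circle between the marked points.
\end{definition}

\begin{lemma}\label{lem:tangle}
The tangle does not depend on the nice family, so it is a conjugacy invariant. Every curve $\theta^m(\gamma)$ is given by some nice family adapted to the walls.
\end{lemma}

\begin{proof}
Replacing $\alpha_i^\pm$ by $h^m(\alpha_i^\pm)$, for one $i\in\{1,2\}$, composes $\phi$ with a horizontal shear. This shear commutes with $\tau$ and induces $\theta^{\pm m}$ on $\C$. Since adapted families exist, it remains to compare two nice families $(\alpha_i^\pm)$ and $(\beta_i^\pm)$ with the same endpoints.

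By (H3), the arcs $h^n(\alpha_1^+)_\#$ and $h^n(\beta_1^+)_\#$ are isotopic relative to $\Or_1$. By Lemma~\ref{lem:trap}, for large $n$ they lie in the interior of one adjacency area of $[h;\Or]$. This area contains no point of $\Or_2$, since the two forward ends of $X$ are in different blocks. By Lemma~\ref{lem:forget}, applied to $\Or_1\subset X$, the two arcs are isotopic relative to $X$. The same argument applies to $\alpha_2^+$, $\alpha_1^-$ and $\alpha_2^-$. So the two families give the same numbering and the same curve $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}
We have seen that the diagram with walls and the tangle are conjugacy invariants. Suppose that they agree for $[h;\Or]$ and $[h';\Or']$. We use primes for the objects attached to the second class.

\medskip
\noindent\textbf{Classes with no irreducible area.}
Every tile is empty or simple. So for each class, a nice family adapted to a maximal reducing set generates four disjoint streamlines, and gives a picture without crossing arrows. The permutations allowed in the diagram only involve parallel arrows of one translation area. The two pictures therefore differ only by a renumbering.

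By the Schoenflies theorem, some homeomorphism $\psi$ sends the oriented streamlines of the first class onto those of the second and satisfies $\psi h=h'\psi$ on $\Or$. By Lemma~\ref{lem:alex}, it conjugates the two classes.

\medskip
\noindent\textbf{Classes with an irreducible area.}
By Lemma~\ref{lem:tangle}, choose nice families adapted to the walls that give the same curve $\gamma$. Put $\psi=\phi'^{-1}\phi$. This map conjugates $[h;X]$ to $[h';X']$. For $i=1,2$ and all $n$, it sends $h^n(\alpha_i^\pm)$ to an arc isotopic to $h'^n(\alpha_i'^{\pm})$ relative to $X'$. We modify $\psi$ three times, without changing its isotopy class relative to $X$.
\begin{enumerate}
\item Let $R\subset Z$ be the union of the four ends of $X$, and let $R'\subset Z'$ be the union of the corresponding ends of $X'$, shortened in the same way. Relative to $X'$, the sets $\psi(R)$ and $R'$ straighten to the same geodesics. By Lemma~\ref{lem:straight} we may assume that $\psi(R)=R'$.
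\item The half-planes $\psi(H^-)$ and $H'^-$ avoid $X'\cup R'$ and lie in the gap between the two backward rays. Likewise, $\psi(H^+)$ and $H'^+$ lie between the two forward rays. By Lemma~\ref{lem:move} we may assume that $\psi(H^\pm)=H'^\pm$, and so $\psi(Z)=Z'$.
\item The diagram records on which side of the streamline of $H^\pm$ the wall $\partial H^\pm$ lies, so this side is the same for both classes. We may therefore change $\psi$ in the interiors of $H^\pm$ so that it sends streamline onto streamline and satisfies $\psi h=h'\psi$ on their marked points. By the Alexander trick, its class relative to $X$ is unchanged.
\end{enumerate}

Now $\psi(\Or)=\Or'$. Choose representatives $h$ and $h'$ that preserve the walls and the streamlines of the half-planes, and put
\[
g=\psi^{-1}h'^{-1}\psi h .
\]
This map fixes every point of $\Or$. It preserves $Z$ and each arc of the streamlines of $H^\pm$, and it is isotopic to the identity relative to $X$. By Lemma~\ref{lem:forget}, it fixes the isotopy class relative to $\Or$ of every arc in $Z$.

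Join the four rays of $R$ in two consecutive pairs, by disjoint paths in $Z$ that pass through the finitely many remaining points of $X$. Together with the two streamlines, this gives four disjoint lines containing $\Or$, and $g$ fixes the isotopy class of each of their arcs. By Lemma~\ref{lem:alex}, $g$ is isotopic to the identity relative to $\Or$. Hence $\psi$ conjugates $[h;\Or]$ to $[h';\Or']$. \qed

\end{document}
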